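# Sharp mass transference from rectangles to rectangles for inhomogeneous measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Daviaud's anisotropic inhomogeneous ubiquity theorem starts from balls whose limsup set has full measure for a fully supported quasi-Bernoulli measure, and shrinks them to rectangles. We start from rectangles, remove the support assumption, and find the optimal dimension bound for every quasi-Bernoulli measure. For fully supported measures we also find the optimal bound when the initial rectangles are rotated arbitrarily in the plane, or are arbitrarily rotated plates in $\mathbb R^d$. Finally, in Daviaud's setting, we give a necessary and sufficient condition on a gauge function for the corresponding Hausdorff measure to be always infinite.

## 1. Introduction

### 1.1 Known results

Let $\mu$ be a quasi-Bernoulli measure of dimension $\alpha$ with support $[0,1]^d$, and let $1\le\tau_1\le\dots\le\tau_d$. Let $B_n=x_n+[-r_n,r_n]^d\subset[0,1]^d$, and suppose that
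$$r_n\to0,\qquad \mu(\limsup B_n)=1,\qquad R_n=x_n+O_n\prod_i[0,r_n^{\tau_i}],\tag{1}$$
where the $O_n$ are orthogonal matrices. Extending Beresnevich–Velani [BV] and Barral–Seuret [BS], Daviaud [D1] proved that
$$\dim_H\limsup R_n\ \ge\ s_0:=\min_k\frac{\alpha+\sum_i(\tau_k-\tau_i)_+}{\tau_k}.\tag{2}$$

The strongest related results that I know are the following.

* **Inhomogeneous measures, starting from balls.** Daviaud [D2] shrinks balls to open sets for general measures, as Koivusalo and Rams [KR] did for Lebesgue measure. He obtains (2) for self-similar measures whose support is the closure of its interior, and notes that otherwise no formula in $\alpha$ and $\tau$ alone is accurate. He also obtains positive measure for some gauge with the right exponent. Y. He [H2] treats quasi-self-conformal measures and obtains large intersections. Eriksson-Bique [EB] has a principle from balls to open sets stated in terms of Hausdorff contents.
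* **Starting from rectangles.** Wang and Wu [WW], refined by He [H1], treat axis-parallel rectangles and products of Ahlfors regular measures.
* **Carpets.** Particular dynamical or random families of rectangles on self-similar carpets are studied in [AJW] and [D3].

### 1.2 Setting

Let $b\ge2$ and $\mathcal D\subset\{0,\dots,b-1\}^d$, with $\#\mathcal D\ge2$. Let $\Sigma=\mathcal D^{\mathbb N}$ with shift $\sigma$. Put $\pi(\omega)=\sum_{j\ge1}b^{-j}\omega_j$ and $K=\pi(\Sigma)$.

A probability measure $m$ on $\Sigma$ is *quasi-Bernoulli* if $m[e]>0$ for all $e\in\mathcal D$ and
$$C_m^{-1}m[u]m[v]\le m[uv]\le C_m\,m[u]m[v]\tag{3}$$
for all words $u,v$. We also call $\mu=\pi_*m$ quasi-Bernoulli. Its support is $K$. The measures of [D1] are the case $b=2$, $\mathcal D=\{0,1\}^d$.

By (3), any limit of the averages of $\sigma^n_*m$ is an invariant quasi-Bernoulli measure equivalent to $m$. Our hypotheses involve only null sets, so **we assume that $m$ is invariant**. By (3) again, $m$ is ergodic for every power of $\sigma$.

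For $J\subset\{1,\dots,d\}$, let $h_J$ be the base-$b$ entropy of the process $(\omega_j|_J)_j$. This is the dimension of the projection of $\mu$ onto the coordinates in $J$. Thus $h_\emptyset=0$ and $h_{\{1,\dots,d\}}=\alpha=\dim\mu$.

### 1.3 New results

Fix exponents $0<a_i\le\tau_i$, and write $P_a(r)=\prod_i[-r^{a_i},r^{a_i}]$. Put
$$J(t)=\{i:a_i\ge t\},\qquad F(t)=\{i:\tau_i\ge t\}.$$
For $e\in\mathcal D$, let
$$M_F(e)=\#\{e'\in\mathcal D:e'|_F=e|_F\},\qquad \kappa_{J,F}(e)=\min\{\log_bM_F(e'):e'\in\mathcal D,\ e'|_J=e|_J\}.$$
Define
$$\Theta(v)=\int_0^vh_{J(t)}\,dt,\qquad \Phi(v)=\int_0^v\sum_{e\in\mathcal D}m[e]\,\kappa_{J(t),F(t)}(e)\,dt,\qquad s_1=\min_{v>0}\frac{\Theta(v)+\Phi(v)}v .$$
The function $\Theta+\Phi$ is piecewise linear, with first slope $\alpha$ and last slope $\log_b\#\mathcal D\ge\alpha$. So $s_1\le\alpha$, and the minimum is attained at one of the numbers $a_i,\tau_i$.

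**Theorem 1 (rectangles to rectangles).** *Let $\mu$ be any quasi-Bernoulli measure. Let $A_n=x_n+P_a(r_n)$, with $r_n\to0$ and $\mu(\limsup A_n)=1$.*

*(i) If $x_n\in K$ and $R_n=x_n+P_\tau(r_n)$, then $\dim_H\limsup R_n\ge s_1$.*

*(ii) If $K=[0,1]^d$, the same bound holds when $R_n$ is any isometric copy of $\prod_i[0,r_n^{\tau_i}]$ contained in $x_n+\Lambda P_a(r_n)$, where $\Lambda\geq 1$ is a constant.*

*(iii) For every $\mu$, $a$ and $\tau$, some sequence as in (i) has $\dim_H\limsup R_n=s_1$.*

Suppose $K=[0,1]^d$ and $a_1\le\dots\le a_d$, and put $\delta_i=h_{\{i,\dots,d\}}-h_{\{i+1,\dots,d\}}$. Then $\Phi(v)=\sum_i(v-\tau_i)_+$ and $\Theta(v)=\sum_i\delta_i\min(a_i,v)$. Since $\Theta$ is concave, we get a formula of Ledrappier–Young type:
$$s_1=\min_k\frac{\sum_i\delta_i\min(a_i,\tau_k)+\sum_i(\tau_k-\tau_i)_+}{\tau_k}.\tag{4}$$
The case $a=(1,\dots,1)$ of (ii) is Daviaud's theorem. For Lebesgue measure, (4) is the Wang–Wu bound.

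Next we let the initial rectangles rotate. Write $P(\ell,w)=[-\ell,\ell]^{d-1}\times[-w,w]$. For a unit vector $\theta$, let $\mu_\theta$ be the image of $\mu$ under $z\mapsto\theta\cdot z$. It is the image of an ergodic measure under the coding map of a self-similar system, so it is exact dimensional by Feng–Hu [FH]. Put
$$p=\inf_\theta\dim\mu_\theta\in[0,1].$$

**Theorem 2 (arbitrary rotations).** *Let $d\ge2$ and $K=[0,1]^d$. Let $0<a_1\le a_2$ and $\tau_i\ge a_i$ for $i=1,2$. If $d\ge3$, assume $\tau_1\le\tau_2$. For arbitrary orthogonal matrices $O_n$, let*
$$A_n=x_n+O_nP(r_n^{a_1},r_n^{a_2}),\qquad R_n=x_n+O_nP(r_n^{\tau_1},r_n^{\tau_2}).$$
*Put $\tau_-=\min_i\tau_i$, $\tau_+=\max_i\tau_i$ and $\Delta=\min(\tau_+-\tau_-,\,a_2-a_1)$. If $r_n\to0$ and $\mu(\limsup A_n)=1$, then*
$$\dim_H\limsup R_n\ \ge\ s_2:=\min\Big\{\frac{\alpha a_1}{\tau_-},\ \frac{\alpha a_1+p\Delta+(d-1)(\tau_+-\tau_-)}{\tau_+}\Big\}.$$
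*For every such $\mu$, $a$ and $\tau$, equality holds for some sequence.*

To my knowledge, Theorem 2 is new even for planar Lebesgue measure. I make no claim about rotated boxes of other shapes when $d\ge3$.

**Examples.** Take $d=2$, $a=(1,2)$ and $\tau=(3/2,3)$. Let $\mu$ be the square of a fully supported Bernoulli measure of dimension $h$.

* Enclosing each $A_n$ in a ball and applying (2) gives $\min(4h/3,\ 2h/3+1/2)$. Theorem 1 gives the strictly larger optimal value $\min(5h/3,\ h+1/2)$.
* For Lebesgue measure these values are $7/6$ and $3/2$. With arbitrary rotations the optimal value is $4/3$, so the Wang–Wu bound fails for rotated rectangles.

For the uniform measure on the Sierpiński carpet, with $a=(1,1)$ and $\tau_1\le\tau_2$, Theorem 1 gives $\min\{\alpha/\tau_1,\ (\alpha+(\tau_2-\tau_1)\log_32)/\tau_2\}$, where $\alpha=\log_38$.

The last result keeps the hypotheses of [D1] and sharpens the conclusion. A *gauge* is a non-decreasing function $f:(0,\infty)\to(0,\infty)$ with $f(0+)=0$ and $f(2r)\le D_ff(r)$.

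**Theorem 3 (exact gauges).** *Let $K=[0,1]^d$ and $1\le\tau_1\le\dots\le\tau_d$. Let $f$ be a gauge such that $f(r)/r^t$ is non-increasing for some $t<d$. For $r\le1$ put*
$$g(r)=\inf_{\rho>0}f(\rho)\prod_i\max(1,r^{\tau_i}/\rho).$$

*(i) If $\mu\ll\mathcal H^g$, then every system (1) satisfies $\mathcal H^f(\Omega\cap\limsup R_n)=\infty$ for all non-empty open $\Omega\subset[0,1]^d$.*

*(ii) Otherwise, some system (1) satisfies $\mathcal H^f(\limsup R_n)=0$.*

For Bernoulli measures this gives an explicit iterated-logarithm threshold (Corollary 10).

All three lower bounds rest on Theorem 4 below, which applies to general measures and arbitrary shapes. Its conclusion is the content bound that defines the large intersection classes of [H1], so those bounds also come with the large intersection property.

**Notation.** From now on balls $B(x,r)$ are closed and Euclidean. The content $\mathcal H^f_\infty(E)$ is the infimum of $\sum f(\rho_i)$ over countable covers of $E$ by balls of radii $\rho_i>0$. We write $\mathcal H^t_\infty$ when $f(r)=r^t$. "Vitali" means the $5r$-covering lemma.

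## 2. A transference principle for arbitrary shapes

In this section $\mu$ is any Borel probability measure on $\mathbb R^d$, with support $K$, and $f$ is a gauge. Consider the following condition, which is a lower bound on the essential content of [D2].

**(T)** There is $c_0>0$ such that $\mathcal H^f_\infty(E)\ge c_0f(r)$ whenever $x\in K$, $r\le1$, and $E$ is a Borel set with $\mu(B(x,r)\setminus E)=0$.

**Theorem 4.** *Assume (T). Let $A_n$ be Borel sets and $U_n$ relatively open subsets of $K$, with $\operatorname{diam}(A_n\cup U_n)\to0$ and $\mu(\limsup A_n)=1$. Assume also:*

**(A)** *For every $\eta>0$ there is $c(\eta)>0$ such that, for all $I\subset\mathbb N$,*
$$\mu\Big(\bigcup_{n\in I}A_n\Big)\ge\eta\quad\Longrightarrow\quad\mathcal H^f_\infty\Big(\bigcup_{n\in I}U_n\Big)\ge c(\eta).$$

*Then there is $c>0$ such that $\mathcal H^f_\infty(B(x,r)\cap\limsup U_n)\ge cf(r)$ for all $x\in K$ and $r\le1$.*

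The useful feature is that (A) is global and qualitative. Step 1 turns it into a uniform local estimate. Step 2 is a known type of intersection lemma (compare [Fa], [HuS], [EB], [H1]), proved here for completeness.

*Proof.* Let $V_N=\bigcup_{n\ge N}U_n$.

**Step 1.** We show that for $x\in K$ and $r\le1$,
$$\mathcal H^f_\infty(V_N\cap B(x,r))\ge c_0f(r/2).\tag{5}$$
Let balls $C_i$ of radii $\rho_i$ cover $V_N\cap B(x,r)$, with $\sum f(\rho_i)<\infty$. Given $\eta>0$, choose $j$ with $\sum_{i>j}f(\rho_i)<c(\eta)$. Put
$$Y=C_1\cup\dots\cup C_j,\qquad I=\{n\ge N:U_n\subset B(x,r)\setminus Y\}.$$
The balls with $i>j$ cover $\bigcup_IU_n$. Hence $\mu(\bigcup_IA_n)<\eta$ by (A).

The set $Y$ is closed and $\operatorname{diam}(A_n\cup U_n)\to0$. So every point of $\limsup A_n$ in $B(x,r/2)\setminus Y$ belongs to $\bigcup_IA_n$. Thus $\mu(B(x,r/2)\setminus\bigcup_iC_i)<\eta$. Since $\eta$ is arbitrary, this measure is zero, and (T) gives (5).

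**Step 2.** Put $c=c_0D_f^{-3}$. Let $C_i$ be balls of radii $\rho_i$ with $\sum f(\rho_i)<cf(r)$. We find a point of $B(x,r)\cap\bigcap_NV_N$ that they do not cover.

Write $S(B)=\sum_{C_i\cap B\ne\emptyset}f(\rho_i)$. Call a ball $B(y,\rho)$, with $y\in K$ and $\rho\le1$, *light* if $S(B(y,\rho))<cf(\rho)$. The ball $B(x,r)$ is light.

*Claim.* For every $N$, each light ball $B=B(y,\rho)$ contains a light ball $B'$ of radius at most $\rho/2$ with $B'\cap K\subset V_N$.

Suppose not, and set
$$Z=\big(V_N\cap B(y,\rho/2)\big)\setminus\bigcup_{C_i\cap B\ne\emptyset}2C_i .$$
Fix $j$. Each $z\in Z$ is the centre of a ball $B_z\subset B$, of radius $\rho_z\le\rho/2$, that misses $C_1,\dots,C_j$ and satisfies $B_z\cap K\subset V_N$. This ball is not light, so $cf(\rho_z)\le S(B_z)$.

If $C_i$ meets $B_z$, then $z\notin2C_i$. This forces $\rho_i<\rho_z$, so $C_i\subset3B_z$. Vitali, applied to the balls $3B_z$, now gives
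$$\mathcal H^f_\infty(Z)\le D_f^4c^{-1}\sum_{i>j}f(\rho_i).$$
Letting $j\to\infty$ shows that $\mathcal H^f_\infty(Z)=0$. By (5),
$$c_0f(\rho/4)\le D_fS(B)<D_f\,cf(\rho)\le c_0f(\rho/4),$$
a contradiction. The claim follows.

Apply the claim for $N=1,2,\dots$. We obtain nested light balls shrinking to a point of $B(x,r)\cap\bigcap_NV_N$. Along these balls $S\to0$, so the point lies in no $C_i$. ∎

## 3. Preliminaries

We return to the setting of §1.2. For compact $G\subset\Sigma$, write $\mu_G=\pi_*(m|_G)$. For a word $u$ of length $q$, let $S_u$ be the homothety of ratio $b^{-q}$ with $S_u(\pi\omega)=\pi(u\omega)$. By (3), $(S_u)_*\mu\ll\mu$.

### 3.1 Typical sequences

Given an integer $k\ge1$, abbreviate $J_j=J(j/k)$ and $F_j=F(j/k)$. Put
$$Q_{k,q}(\omega)=\{\omega':\omega'_j|_{J_j}=\omega_j|_{J_j}\text{ for all }j\le q\}.$$
For fixed $k$ and $q$, these sets partition $\Sigma$. Each prescribes the first $\lfloor\min(ka_i,q)\rfloor$ digits of coordinate $i$, for every $i$.

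**Lemma 5.** *There are compact sets $G\subset\Sigma$, of measure arbitrarily close to $1$, for which the following hold. The terms $o(q)$ are uniform in $\omega\in G$ and in $k$.*

*(a) $m(Q_{k,q}(\omega))=b^{-k\Theta(q/k)+o(q)}$.*

*(b) $\sum_{j\le q}\kappa_{J_j,F_j}(\omega_j)=k\Phi(q/k)+o(q)$.*

*(c) There is a non-decreasing integer function $\chi(q)=o(q)$ such that every block of $\chi(q)$ consecutive letters of $\omega_1\dots\omega_q$ contains every element of $\mathcal D$.*

*Proof.* Let $m_q^J(\omega)=m\{\omega':\omega'_j|_J=\omega_j|_J\text{ for }j\le q\}$. By the Shannon–McMillan–Breiman, Birkhoff and Egorov theorems, we can choose $G$ so that, uniformly on $G$ and for all $J$ and $e$,
$$m^J_q(\omega)=b^{-qh_J+o(q)},\qquad \#\{j\le q:\omega_j=e\}=q\,m[e]+o(q).$$
The second estimate gives (c).

Split $\{1,\dots,q\}$ into at most $2d+1$ intervals $(q',q'']$ on which $(J_j,F_j)$ has a constant value $(J,F)$. The second estimate, used at the endpoints, gives (b). Summing (3) over sets of words shows that $m(Q_{k,q}(\omega))$ is comparable to the product over these intervals of $m^J_{q''}(\omega)/m^J_{q'}(\omega)$. This gives (a). ∎

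Let $H$ be an axis-parallel box with sides $O(b^{-\min(ka_i,q)})$. Then $\pi^{-1}H$ meets $O(1)$ of the sets $Q_{k,q}$, so
$$\mu_G(H)\le b^{-k\Theta(q/k)+o(q)}.\tag{6}$$
Taking $k$ large, we get for every $0<t<\alpha$
$$\mu_G(B(y,\rho))\le C_t\rho^t\qquad(y\in\mathbb R^d,\ \rho>0).\tag{7}$$

It follows that **(T) holds for $f(r)=r^t$ whenever $0<t<\alpha$**. Indeed, a ball $B(x,r)$ with $x\in K$ and $r\le1$ contains some $S_u(K)$ with $b^{-|u|}\asymp r$. The measure $(S_u)_*\mu_G\ll\mu$ is carried by this ball, has mass $m(G)$, and gives mass at most $C(\rho/r)^t$ to any ball of radius $\rho$.

**Lemma 6.** *Let $\xi,\zeta\in\Sigma$ satisfy $|\pi(\xi)_i-\pi(\zeta)_i|<b^{-q}$. If $\xi_{q'+1}\dots\xi_q$ contains every element of $\mathcal D$, then $\xi_{j,i}=\zeta_{j,i}$ for all $j\le q'$.*

*Proof.* Suppose the first disagreement is at $j\le q'$. Then coordinate $i$ is not constant on $\mathcal D$. So the block contains a letter whose $i$-th coordinate is positive, and one whose $i$-th coordinate is less than $b-1$.

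If $\xi_{j,i}<\zeta_{j,i}$, then $\pi(\zeta)_i-\pi(\xi)_i\ge\sum_{l>j}(b-1-\xi_{l,i})b^{-l}\ge b^{-q}$. Otherwise $\pi(\xi)_i-\pi(\zeta)_i\ge\sum_{l>j}\xi_{l,i}b^{-l}\ge b^{-q}$. Both contradict the hypothesis. ∎

### 3.2 The scheme for Theorems 1 and 2

**Lower bounds.** Define $k(n)$ by $b^{-k(n)-1}<r_n\le b^{-k(n)}$. After discarding finitely many indices, $k(n)\ge1$. Put $U_n=K\cap\operatorname{int}R_n$.

When $K=[0,1]^d$, almost every sequence contains every letter, so $\mu(\partial K)=0$. In Theorems 1(ii), 2 and 3 we may therefore discard all $n$ with $R_n\not\subset K$ without losing the full measure hypothesis.

By Theorem 4, it suffices to verify (A) for $f(r)=r^t$, for each $t>0$ below the claimed bound. Fix $\eta$, and choose a suitable compact $G$ with $m(G)>1-\eta/2$. Given $I$ with $\mu(\bigcup_IA_n)\ge\eta$, put
$$\beta_n=\mu_G\Big(A_n\setminus\bigcup_{n'\in I,\ n'<n}A_{n'}\Big)\qquad(n\in I).$$
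Then, for every Borel set $H$,
$$\eta/2\le\sum_n\beta_n\le1,\qquad\sum_{n:\,A_n\subset H}\beta_n\le\mu_G(H).\tag{8}$$
We will choose probability measures $\lambda_n$ on $U_n$ and estimate $\nu=\sum_{n\in I}\beta_n\lambda_n$. **All constants and error terms will be independent of $I$.**

**Sharpness.** Suppose that for every $\varepsilon>0$ there is a finite family of pairs $(A_n,R_n)$ with
$$r_n<\varepsilon,\qquad\mu\Big(\bigcup A_n\Big)>1-\varepsilon,\qquad\mathcal H^{s+\varepsilon}_\infty\Big(K\cap\bigcup R_n\Big)<\varepsilon.\tag{9}$$
We may assume that each $A_n$ meets $K$. Concatenate the families for $\varepsilon=2^{-l}$, $l\ge1$. The resulting sequence has $\mu(\limsup A_n)=1$ and $\limsup R_n\subset K$, and so $\dim_H\limsup R_n\le s$. It therefore suffices to prove (9) with $s=s_1$ or $s=s_2$.

## 4. Proof of Theorem 1

Let $a_*=\min_ia_i$.

### 4.1 Lower bound

Fix $0<t<s_1$ and take $G$ from Lemma 5. For each $n$ with $\beta_n>0$, writing $k=k(n)$, we construct $\lambda_n$ such that, uniformly in $n$ and $y$,
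$$\lambda_n(B(y,b^{-q}))\le b^{-k\Phi(q/k)+o(q)}\qquad\text{for all integers }q\ge ka_*.\tag{10}$$

In case (ii), take normalised Lebesgue measure on $R_n$. The left side of (10) is at most $C\prod_i\min(1,b^{-q+k\tau_i})=Cb^{-k\Phi(q/k)}$.

In case (i), write $x_n=\pi(\xi)$. Since $\beta_n>0$, there is $\omega\in G$ with $\pi(\omega)\in A_n$. By Lemmas 5(c) and 6, $\xi_{j,i}=\omega_{j,i}$ for $j\le ka_i-o(k)$. Hence, for all but $o(k)$ positions $j$,
$$\xi_j|_{J_j}=\omega_j|_{J_j},\qquad\text{and so}\qquad\log_bM_{F_j}(\xi_j)\ge\kappa_{J_j,F_j}(\omega_j).\tag{11}$$

Let $F_j'=\{i:j\le(k+1)\tau_i+1\}$. This equals $F_j$ for all but $O(1)$ positions. Choose independent letters $\zeta_j$, with $\zeta_j$ uniform on $\{e\in\mathcal D:e|_{F_j'}=\xi_j|_{F_j'}\}$. Let $\lambda_n$ be the law of $\pi(\zeta)$.

We have $|\pi(\zeta)_i-\pi(\xi)_i|\le b^{-(k+1)\tau_i}<r_n^{\tau_i}$, so $\lambda_n$ is carried by $U_n$. A ball of radius $b^{-q}$ meets $O(1)$ of the $b$-adic cubes of level $q$. Its $\lambda_n$-measure is therefore at most $C\prod_{j\le q}M_{F_j'}(\xi_j)^{-1}$. Now (11) and Lemma 5(b) give (10), since $k\le q/a_*$.

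We now estimate $\nu(B)$ for $B=B(y,b^{-q})$. If $\lambda_n(B)>0$ and $k(n)=k$, then $A_n$ lies in a fixed axis-parallel box centred at $y$ with sides $O(b^{-\min(ka_i,q)})$. For each $k\le q/a_*$, by (6), (8) and (10), these indices contribute at most
$$b^{-k(\Theta+\Phi)(q/k)+o(q)}\le b^{-qs_1+o(q)}.$$
If $\lambda_n(B)>0$ and $k(n)>q/a_*$, then $A_n\subset B(y,Cb^{-q})$. By (7) and (8), all these indices together contribute at most $Cb^{-qt}$.

Summing gives $\nu(B(y,\rho))\le C\rho^t$ for all $y$ and $\rho$. Hence $\mathcal H^t_\infty(\bigcup_IU_n)\ge\eta/(2C)$. This is (A), and proves (i) and (ii).

### 4.2 Sharpness

Take $G$ from Lemma 5 with $m(G)>1-\varepsilon$. Let $k$ be large, and put $r=b^{-k+1/a_*}$ and $\chi=\chi(\lceil k\max_i\tau_i\rceil)$. Let $q_i$ be the largest integer with $b^{-q_i}>r^{\tau_i}$. Then $q_i<k\tau_i$ and $q_i=k\tau_i-O(1)$.

Call a position $j$ *exceptional* if $q_i-\chi<j\le k\tau_i$ for some $i$. There are $o(k)$ such positions. For $\omega\in G$, define $\xi=\xi(\omega)$ as follows.

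* If $j$ is exceptional, put $\xi_j=\omega_j$.
* Otherwise, let $\xi_j$ be a minimiser in the definition of $\kappa_{J_j,F_j}(\omega_j)$, chosen by a rule that depends only on $J_j$, $F_j$ and $\omega_j|_{J_j}$.

Only finitely many sequences $\xi$ arise. Use the points $\pi(\xi)\in K$ as centres, all with parameter $r$.

For every $j$ we have $\xi_j|_{J_j}=\omega_j|_{J_j}$. Hence $|\pi(\xi)_i-\pi(\omega)_i|\le b^{-\lfloor ka_i\rfloor}\le r^{a_i}$, and the large rectangles cover $\pi(G)$.

Suppose $\zeta\in\Sigma$ and $\pi(\zeta)\in\pi(\xi)+P_\tau(r)$. The block $\xi_{q_i-\chi+1}\dots\xi_{q_i}$ is a block of $\omega$, so it contains every letter. Lemma 6 gives
$$\zeta_j|_{F_j}=\xi_j|_{F_j}\quad\text{for every non-exceptional }j.\tag{12}$$

Let $v$ attain the minimum defining $s_1$, and put $q=\lceil kv\rceil$. By Lemma 5(a), at most $b^{k\Theta(v)+o(k)}$ of the sets $Q_{k,q}$ meet $G$. Each of them determines $\xi_j$ at all non-exceptional $j\le q$. By (12) and Lemma 5(b), each then allows at most $b^{k\Phi(v)+o(k)}$ words $\zeta_1\dots\zeta_q$.

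So the part of $K$ inside the small rectangles is covered by $b^{qs_1+o(q)}$ cubes of side $b^{-q}$. For large $k$ this gives (9) with $s=s_1$. ∎

## 5. Proof of Theorem 2

### 5.1 A slab estimate, uniform in the direction

The next proof adapts the local entropy averages idea of Hochman and Shmerkin [HoS].

**Lemma 7.** *For every $\varepsilon>0$ there are compact sets $G\subset\Sigma$, of measure arbitrarily close to $1$, with the following property. For all $0<w\le\ell\le1$, all $y$, and all slabs $H=\{z:|\theta\cdot z-c|\le w\}$ with $|\theta|=1$,*
$$\mu_G(B(y,\ell)\cap H)\le C\ell^\alpha(w/\ell)^pw^{-\varepsilon},$$
*where $C$ depends only on $\mu$, $G$ and $\varepsilon$.*

*Proof.* For a unit vector $\theta_0$ and an integer $N$, put
$$\Psi(\omega)=\mu\{z:|\theta_0\cdot(z-\pi\omega)|\le(2+2\sqrt d)b^{-N}\}.$$
The function $-\log_b\Psi$ is non-negative and bounded, because $\Psi(\omega)\ge m[\omega_1\dots\omega_N]$. Since $\dim\mu_{\theta_0}\ge p$, Fatou's lemma lets us choose $N=N(\theta_0)$ with
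$$\int-\log_b\Psi\,dm\ge(p-\varepsilon)N,\qquad C_m\le b^{\varepsilon N}.$$

Finitely many of the caps $\{\theta:|\theta-\theta_0|<b^{-N(\theta_0)}\}$ cover the sphere. Apply Birkhoff's theorem for $\sigma^N$ to each of the corresponding functions, and then Egorov's theorem. We get $G$ such that, for each of these $\theta_0$, all $\omega\in G$ and all $0\le i_0\le i_1$,
$$\prod_{i_0\le i<i_1}\Psi(\sigma^{iN}\omega)\le Cb^{-(p-\varepsilon)N(i_1-i_0)+\varepsilon Ni_1}.\tag{13}$$
We may also require $m[\omega_1\dots\omega_q]\le Cb^{-(\alpha-\varepsilon)q}$ for all $\omega\in G$ and all $q$.

Given $H$, choose a cap containing $\theta$. Let $i_0$ and $i_1$ be the largest integers with $b^{-Ni_0}\ge\ell$ and $b^{-Ni_1}\ge w$. Call a word $u$ *alive* if $\pi[u]$ meets $H$. For an alive word $u$, put
$$Z(u)=\sum_{v\in\mathcal D^N,\ uv\text{ alive}}m[v]>0.$$

Suppose $|u|=iN$ with $i<i_1$, and let $\omega\in[u]$ with $\pi\omega\in H$. If $uv$ is alive and $\omega'\in[v]$, then
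$$|\theta\cdot(\pi(u\omega')-\pi\omega)|\le(2+\sqrt d)b^{-(i+1)N}.$$
Multiplying by $b^{iN}$ and replacing $\theta$ by $\theta_0$ gives $|\theta_0\cdot(\pi\omega'-\pi\sigma^{iN}\omega)|\le(2+2\sqrt d)b^{-N}$. Therefore
$$Z(u)\le\Psi(\sigma^{iN}\omega).\tag{14}$$

Fix an alive word $u_{i_0}$ of length $i_0N$. Consider its alive extensions $u_{i_1}$, written as $u_{i+1}=u_iv_i$ with $|v_i|=N$. By the definition of $Z$,
$$\sum_{u_{i_1}}\ \prod_{i_0\le i<i_1}\frac{m[v_i]}{Z(u_i)}=1.$$
By (3), $m[u_{i_1}]\le C_m^{i_1-i_0}m[u_{i_0}]\prod_im[v_i]$. Sum this over the extensions whose cylinders meet $G\cap\pi^{-1}H$, bounding $\prod_iZ(u_i)$ by (13) and (14). We obtain
$$m([u_{i_0}]\cap G\cap\pi^{-1}H)\le Cb^{-\alpha Ni_0-pN(i_1-i_0)+3\varepsilon Ni_1}\le C\ell^\alpha(w/\ell)^pw^{-3\varepsilon}.$$
Only $O(1)$ of the cubes $\pi[u_{i_0}]$ meet $B(y,\ell)$. Replacing $\varepsilon$ by $\varepsilon/3$ finishes the proof. ∎

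Enlarging the ball and the slab by bounded factors changes only the constant.

### 5.2 Lower bound

We use an $L^2$ argument of the type introduced by Córdoba [Co].

Fix $0<t<t'<s_2$ and $0<\varepsilon<s_2-t'$. Note that $s_2\le\alpha$. Take $G$ from Lemma 7, and let $\lambda_n$ be normalised Lebesgue measure on $R_n$.

For $\rho=b^{-q}$ with $q\ge1$, put $\|\nu\|_\rho^2=\sum_Q\nu(Q)^2$, where $Q$ runs over the half-open grid cubes of side $\rho$. We will prove
$$\|\nu\|_\rho^2\le C\rho^{t'}.\tag{15}$$

This implies (A). Indeed, cover $\bigcup_IU_n$ by balls of radii $\rho_i<1$, and let $N_q$ be the number of radii in $[b^{-q},b^{-q+1})$. Two applications of Cauchy–Schwarz give
$$\eta/2\le C\sum_qN_q^{1/2}b^{-qt'/2}\le C\Big(\sum_i\rho_i^t\Big)^{1/2}.$$

To prove (15), write $\nu_k=\sum_{k(n)=k}\beta_n\lambda_n$. Let $\nu'$ be the sum of the $\nu_k$ with $ka_1>q$. By (8) and Lemma 7 with $w=\ell$, we have $\nu'(Q)\le C\rho^{\alpha-\varepsilon}$. Hence $\|\nu'\|_\rho^2\le C\rho^{\alpha-\varepsilon}$.

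Only $O(q)$ values of $k$ remain. By the triangle inequality, it suffices to show for each of them that
$$\|\nu_k\|_\rho^2\le Cq\,\rho^{s_2-\varepsilon}.\tag{16}$$
Fix such a $k$, and put
$$\ell=b^{-ka_1},\qquad w=b^{-ka_2},\qquad L=b^{-k\tau_-},\qquad W=b^{-k\tau_+}.$$
Then $\rho\le\ell$, $L\le\ell$ and $\ell^\alpha\le L^{s_2}$.

If $\rho\ge L$, then (8) and Lemma 7 give $\nu_k(Q)\le C\ell^{\alpha-\varepsilon}\le C\rho^{s_2-\varepsilon}$, and (16) follows.

Now suppose $\rho<L$. Put
$$\rho'=\max(\rho,W),\qquad\varphi_0=\max(\rho'/L,\ w/\ell)\in[\rho,1].$$
For $n,n'\in I$ with $k(n)=k(n')=k$, let
$$\Gamma_{nn'}=(\lambda_n\times\lambda_{n'})\{(y,y'):|y-y'|\le\sqrt d\,\rho\}.$$
Then $\|\nu_k\|_\rho^2\le\sum_{n,n'}\beta_n\beta_{n'}\Gamma_{nn'}$.

Let $\theta_n=O_ne_d$, and let $\varphi_{nn'}\in[0,\pi/2]$ be the angle between the lines spanned by $\theta_n$ and $\theta_{n'}$. Each $R_n$ has $d-1$ sides comparable to $L$ and one comparable to $W$. The angle between the short axes of $R_n$ and $R_{n'}$ is also $\varphi_{nn'}$. This remains true when $d=2$ and $\tau_1>\tau_2$.

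*First estimate.* We have
$$\Gamma_{nn'}\le C(\rho/L)^{d-1}(\rho/\rho')\min(1,\varphi_0/\varphi_{nn'}).\tag{17}$$
Indeed, $\lambda_{n'}(B(y,\sqrt d\rho))\le C(\rho/L)^{d-1}(\rho/\rho')$. This measure vanishes unless $y$ is within $C\rho'$ of the central hyperplane of $R_{n'}$. The unit normal of that hyperplane has a component of size at least $c\varphi_{nn'}$ along some long axis of $R_n$. Integrating along that axis shows that such $y$ have $\lambda_n$-measure at most $C\rho'/(L\varphi_{nn'})$.

*Second estimate.* For fixed $n$ and $\varphi_0\le\varphi\le\pi$,
$$\sum_{n':\ \Gamma_{nn'}>0,\ \varphi_{nn'}\le\varphi}\beta_{n'}\le C\ell^\alpha\varphi^p\rho^{-\varepsilon}.\tag{18}$$
Indeed, for such $n'$ the set $A_{n'}$ is within $\sqrt d\rho$ of $A_n$, and its width in direction $\theta_n$ is at most $C(w+\ell\varphi)$. Since $w\le\ell\varphi$ and $\rho\le\ell\varphi$,
$$A_{n'}\subset B(x_n,C\ell)\cap\{z:|\theta_n\cdot(z-x_n)|\le C\ell\varphi\}.$$
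Now apply (8) and Lemma 7.

Split the angles into $[0,\varphi_0]$ and $O(q)$ dyadic ranges above $\varphi_0$. Since $p\le1$, (17) and (18) give
$$\|\nu_k\|_\rho^2\le Cq\,\rho^{-\varepsilon}E(\rho),\qquad E(\rho):=\ell^\alpha(\rho/L)^{d-1}(\rho/\rho')\max(\rho'/L,\ w/\ell)^p .$$

The two terms defining $s_2$ give $E(L)\le L^{s_2}$ and $E(W)\le W^{s_2}$. On $[W,L]$, $\log E$ is a convex function of $\log\rho$, so $E(\rho)\le\rho^{s_2}$ there. For $\rho<W$, we have $E(\rho)=E(W)(\rho/W)^d\le\rho^{s_2}$. This proves (16), and hence the lower bound.

### 5.3 Sharpness

Put $\delta=0$ if the first term attains the minimum in $s_2$. Otherwise put $\delta=\Delta$.

Fix $\varepsilon'>0$. Choose $\theta$ with $\dim\mu_\theta<p+\varepsilon'$, and an orthogonal matrix $O$ with $Oe_d=\theta$. For small $r$, put $\ell=r^{a_1}$ and $q=\lceil\log_b(1/\ell)\rceil$.

There is a set of at most $b^{q(\alpha+\varepsilon')}$ words of length $q$ whose total measure tends to $1$ as $r\to0$. By exact dimensionality, there is a union $Y$ of at most $Cr^{-\delta(p+2\varepsilon')}$ intervals of length $r^\delta$ with $\mu_\theta(Y)\to1$. By invariance,
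$$m\{\omega:\theta\cdot\pi(\sigma^q\omega)\in Y\}=\mu_\theta(Y).$$
Consequently, a set of $\mu$-measure tending to $1$ is covered by $M\le r^{-\alpha a_1-p\delta-C\varepsilon'}$ translates $x+OT$, where
$$T=[\ell/4,\ell/2]\times[-\ell/8,\ell/8]^{d-2}\times[-\ell r^\delta/8,\ell r^\delta/8].$$

We cover each $x+OT$ by large plates centred at $x$. If $\delta=a_2-a_1$, we use the single plate $x+OP(r^{a_1},r^{a_2})$.

Otherwise, let $z\in T$. There is a rotation $O'$ of the $(e_1,e_d)$-plane, through an angle at most $r^\delta$, such that $z\in O'(e_d^\perp)$. Then $z$ lies in the interior of $O'P(r^{a_1},r^{a_2})$. By compactness, finitely many of the plates $x+OO'P(r^{a_1},r^{a_2})$ cover $x+OT$.

It remains to cover the corresponding small plates.

* If the first term attains the minimum, they all lie in $M$ balls of radius $Cr^{\tau_-}$.
* Otherwise, either there is one plate for each $x$, or $\delta=\tau_+-\tau_-$. In both cases the small plates centred at $x$ lie within $Cr^{\tau_+}$ of $x+OP(r^{\tau_1},r^{\tau_2})$. So $CMr^{-(d-1)(\tau_+-\tau_-)}$ balls of radius $r^{\tau_+}$ cover them all.

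Taking $\varepsilon'$ small and then $r$ small gives (9) with $s=s_2$. ∎

## 6. Proof of Theorem 3

The next lemma holds for arbitrary measures. Together with Theorem 4, it gives a variant of the content principle in [EB].

**Lemma 8.** *Let $g\le f$ be gauges, and let $\mu\ll\mathcal H^g$ be a Borel probability measure.*

*(a) There are restrictions $\mu'$ of $\mu$, of mass arbitrarily close to $1$, such that $\mu'(B(y,\rho))\le Cg(\rho)$ for all $y$ and $\rho$.*

*(b) If $A_n=B(x_n,r_n)$ with $r_n\to0$, $U_n\subset A_n$ and $\mathcal H^f_\infty(U_n)\ge cg(r_n)$, then (A) holds.*

*Proof.* (a) Let $X_M=\{x:\mu(B(x,2^j))\le Mg(2^j)\text{ for all }j\in\mathbb Z\}$. For large $M$, Vitali gives $\mathcal H^g_\infty(\mathbb R^d\setminus X_M)\le C/M$. So the complement of $\bigcup_MX_M$ is $\mathcal H^g$-null, and $\mu(X_M)\to1$. Take $\mu'=\mu|_{X_M}$.

(b) Take $\mu'$ of mass greater than $1-\eta/2$. Let balls $C_i$ of radii $\rho_i$ cover $\bigcup_IU_n$. By Vitali, there is $I'\subset I$ such that the balls $3A_n$, $n\in I'$, are disjoint and the balls $15A_n$ cover $\bigcup_IA_n$. For $n\in I'$ there are two possibilities.

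* Some $C_i$ meeting $U_n$ has $\rho_i\ge r_n$. Then $15A_n\subset17C_i$.
* All $C_i$ meeting $U_n$ have $\rho_i<r_n$. Then they lie in $3A_n$, and their values $f(\rho_i)$ sum to at least $cg(r_n)\ge c'\mu'(15A_n)$.

Hence $\mu'(\bigcup_IA_n)\le C\sum_if(\rho_i)$, which gives (A). ∎

*Proof of Theorem 3.* Extend $g$ by $g(r)=g(1)$ for $r>1$. It is non-decreasing and doubling, and $f(r^{\tau_d})\le g(r)\le f(r)$ for $r\le1$. So $g$ is a gauge with $g\le f$.

Let $R$ be a rectangle with sides $r^{\tau_i}$. It is covered by $C\prod_i\max(1,r^{\tau_i}/\rho)$ balls of radius $\rho$. Normalised Lebesgue measure on $R$ gives such a ball mass at most $C\prod_i\min(1,\rho/r^{\tau_i})\le Cf(\rho)/g(r)$. Therefore
$$\mathcal H^f_\infty(\operatorname{int}R)\asymp\mathcal H^f_\infty(R)\asymp g(r).\tag{19}$$

(i) Take $A_n=B(x_n,\sqrt d\,r_n)$ and $U_n=\operatorname{int}R_n$, discarding indices as in §3.2. By (19) and Lemma 8, (A) holds.

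To verify (T), let $x\in K$ and $r\le1$. Choose a word $u$ of length $q$ with $S_u(K)\subset B(x,r)$ and $b^{-q}\asymp r$. Take $\mu'$ from Lemma 8(a), of mass at least $1/2$. For $j>q$, put
$$\nu=b^{-d(j-q)}\sum_{|v|=j-q}(S_{uv})_*\mu'\ \ll\ \mu.$$
If $\rho\ge b^{-j}$, then
$$\nu(B(y,\rho))\le C\min(1,(\rho/r)^d)\le Cf(\rho)/f(r).$$
If $\rho<b^{-j}$, then
$$\nu(B(y,\rho))\le Cb^{-d(j-q)}f(b^j\rho)\le Cb^{dq-(d-t)j}f(\rho),$$
which is at most $f(\rho)/f(r)$ once $j$ is large. Since $\nu$ is carried by $B(x,r)$ and has mass at least $1/2$, (T) follows.

By Theorem 4, $\mathcal H^f_\infty(B(x,\rho)\cap\limsup U_n)\ge cf(\rho)$. For small $\rho$, the set $\Omega$ contains at least $c_\Omega\rho^{-d}$ disjoint balls of radius $\rho$. Since $f(\rho)\rho^{-d}\to\infty$, (i) follows.

(ii) Let $E$ be a Borel set with $\mu(E)>0$ and $\mathcal H^g(E)=0$. Then $\bigcup_uS_u(E)$ is $\mathcal H^g$-null, and it has full $\mu$-measure by ergodicity. For each $l\ge1$, cover it by cubes $x+[-r,r]^d$ with $\sum g(r)<2^{-l}$.

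Enumerate all these cubes, discarding those not contained in $[0,1]^d$. This gives a system (1) with $\sum_ng(r_n)<\infty$. By (19), $\mathcal H^f(\limsup R_n)=0$. ∎

Finally we make the criterion explicit. The use of the law of the iterated logarithm to compare a measure with Hausdorff measures follows [PUZ].

**Corollary 10.** *Let $K=[0,1]^d$, and let $m$ be a non-uniform Bernoulli measure. Let $V$ be the variance of $\ln m[\omega_1]$, and let $v_0$ be the least $\tau_k$ attaining the minimum in (2). For $\gamma\ge0$ and small $r$, put*
$$\psi(r)=\sqrt{\ln(1/r)\,\ln\ln\ln(1/r)},\qquad f_\gamma(r)=r^{s_0}e^{\gamma\psi(r)},\qquad\gamma_*=\sqrt{\frac{2V}{v_0\ln b}}.$$
*If $\gamma>\gamma_*$, every system (1) has $\mathcal H^{f_\gamma}(\limsup R_n)=\infty$. If $\gamma<\gamma_*$, some system (1) has $\mathcal H^{f_\gamma}(\limsup R_n)=0$.*

*Proof.* We have $0<s_0\le\alpha<d$. So $f_\gamma$, extended by a multiple of $r^{s_0}$ away from $0$, satisfies the hypothesis of Theorem 3.

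In the definition of $g$ it suffices to take $\rho=r^v$ with $v\in[\tau_1,\tau_d]$. The expression to be minimised is then
$$r^{\alpha-e(v)}\exp\big((\gamma\sqrt v+o(1))\psi(r)\big),\qquad e(v)=\alpha+\sum_i(v-\tau_i)_+-s_0v .$$
On $[\tau_1,\tau_d]$ the function $e$ is continuous and non-negative, and its least zero is $v_0$. Hence
$$g(r)=r^\alpha\exp\big((\gamma\sqrt{v_0}+o(1))\psi(r)\big).$$
The law of the iterated logarithm gives, almost surely,
$$\limsup_{q\to\infty}\frac{\ln\big(b^{q\alpha}m[\omega_1\dots\omega_q]\big)}{\psi(b^{-q})}=\sqrt{2V/\ln b}.$$

If $\gamma>\gamma_*$, the ratio $m[\omega_1\dots\omega_q]/g(b^{-q})$ is almost surely bounded. The mass distribution principle, applied on the sets where the bound is uniform, gives $\mu\ll\mathcal H^g$.

If $\gamma<\gamma_*$, the ratio is almost surely unbounded. The maximal cylinders on which it exceeds $M$ cover all such sequences, and their images have total $g$-cost at most $C/M$. So $\mu$ is carried by an $\mathcal H^g$-null set.

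Theorem 3 now gives both conclusions. ∎

## References

[AJW] D. Allen, T. Jordan, B. Ward, *Rectangular shrinking targets on self-similar carpets*, arXiv:2510.04875.

[BS] J. Barral, S. Seuret, *Heterogeneous ubiquitous systems in $\mathbb R^d$ and Hausdorff dimension*, Bull. Braz. Math. Soc. 38 (2007).

[BV] V. Beresnevich, S. Velani, *A mass transference principle and the Duffin–Schaeffer conjecture for Hausdorff measures*, Ann. of Math. 164 (2006).

[Co] A. Córdoba, *The Kakeya maximal function and the spherical summation multipliers*, Amer. J. Math. 99 (1977).

[D1] É. Daviaud, *An anisotropic inhomogeneous ubiquity theorem*, arXiv preprint, December 2021.

[D2] É. Daviaud, *An heterogeneous ubiquity theorem, application to self-similar measures*, arXiv:2204.01302.

[D3] É. Daviaud, *Random covering by rectangles on self-similar carpets*, arXiv:2510.04879.

[EB] S. Eriksson-Bique, *A new Hausdorff content bound for limsup sets*, arXiv:2201.13412.

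[Fa] K. Falconer, *Sets with large intersection properties*, J. London Math. Soc. 49 (1994).

[FH] D.-J. Feng, H. Hu, *Dimension theory of iterated function systems*, Comm. Pure Appl. Math. 62 (2009).

[H1] Y. He, *A unified approach to mass transference principle and large intersection property*, arXiv:2402.00513.

[H2] Y. He, *A dimensional mass transference principle from balls to open sets and applications to dynamical Diophantine approximation*, arXiv:2508.03359.

[HoS] M. Hochman, P. Shmerkin, *Local entropy averages and projections of fractal measures*, Ann. of Math. 175 (2012).

[HuS] M. Hussain, D. Simmons, *A general principle for Hausdorff measure*, arXiv:1808.02135.

[KR] H. Koivusalo, M. Rams, *Mass transference principle: from balls to arbitrary shapes*, arXiv:1812.08557.

[PUZ] F. Przytycki, M. Urbański, A. Zdunik, *Harmonic, Gibbs and Hausdorff measures on repellers for holomorphic maps, I*, Ann. of Math. 130 (1989).

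[WW] B. Wang, J. Wu, *Mass transference principle from rectangles to rectangles in Diophantine approximation*, arXiv:1909.00924.
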